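\documentclass[hidelinks,onefignum,onetabnum]{siamart220329}

\usepackage{amsmath,amssymb,mathtools}

\newsiamremark{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\allowdisplaybreaks

\headers{Monotone exponential integrators}{Monotone exponential integrators}
\title{Monotone exponential integrators of arbitrary order for Allen--Cahn equations and their sharp interface limit}
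\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit schemes for Allen--Cahn equations that satisfy the maximum bound and comparison principles unconditionally, and that keep an arbitrarily high order $k$ when the time step $\tau$ exceeds the reaction time $\eps^2$. Each step applies the heat semigroup, adds a nonlinear correction built from derivatives of a narrower Gaussian convolution, and applies a nondecreasing function. While the limiting mean curvature flow is smooth, the interface of a well-prepared solution is computed with error $O(\tau^k)$, uniformly for $0\le\eps\le\sqrt\tau$. Past singularities, the schemes converge to the level set flow. The case $\eps=0$ yields monotone threshold dynamics of every order in every dimension. To our knowledge, the best previous monotone scheme of this kind was of second order and confined to the plane. A fully discrete version on a uniform grid is monotone for every mesh size $h$ and has error $O(h^k)$ when $\tau=h$.
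\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns maximum bound preserving (MBP) time stepping for the Allen--Cahn equation
\begin{equation}\label{eq:AC}
 u_t=\Delta u+\eps^{-2}f(u),\qquad x\in\R^d,\quad t\in(0,T],
\end{equation}
when the time step is too large to resolve the reaction. Here $d\ge2$, and $\eps$ is the interfacial width. Periodic boundary conditions are included by taking periodic data. The nonlinearity $f=-F'$ comes from a smooth potential with two wells of equal depth:
\begin{equation}\label{eq:F}
 F(\pm1)=F'(\pm1)=0,\qquad F''(\pm1)>0,\qquad F>0\ \text{ on }(-1,1).
\end{equation}
The standard example is $f(u)=u-u^3$. Solutions obey the \emph{maximum bound principle}: the inequality $|u|\le1$ persists in time. This follows from the stronger \emph{comparison principle}, by which ordered data give ordered solutions. A scheme that inherits the comparison principle is called \emph{monotone}. Time in \eqref{eq:AC} is measured on the scale of interface motion, so that the zero set of $u$ tends to a mean curvature flow as $\eps\to0$ \cite{Chen,dMS}.

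Exponential integrators are a main source of unconditionally MBP schemes. Du, Ju, Li, and Qiao \cite{DJLQ} treated orders one and two, and Li, Li, Ju, and Feng \cite{LLJF} reached order three. Higher orders were first obtained by cut-off or rescaling \cite{LYZ,QWZZ}. Quan, Zheng, and Zhou \cite{QZZ}, whose work is our starting point, then achieved every order without postprocessing. They iterate Duhamel's formula with positive quadrature rules that underestimate exponentials. Their later paper \cite{QZZ2} proves energy dissipation for a broad class of exponential methods, with steps of the size of the reaction time.

The maximum bound in these works holds for every step, but accuracy requires $\tau\ll\eps^2$ in the scaling \eqref{eq:AC}. Indeed, the inequality that proves the bound in \cite[Theorem 3.1]{QZZ} also shows that one step of their schemes of order at least two sends every admissible datum to zero as $\tau/\eps^2\to\infty$, since no quadrature node lies at the right endpoint. Error estimates that are polynomial in $\eps^{-1}$ \cite{FP,AL} also tie the step to a power of $\eps$; see \cite{LQTW} for the dependence on $\eps$ in Strang splitting. Li and Wang \cite{LW} recently showed that, with large steps, common energy-stable schemes either slow down the dynamics or move the solution in the wrong direction.

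The classical scheme for $\tau\gg\eps^2$ is the threshold dynamics of Merriman, Bence, and Osher \cite{MBO}, given by $u^{n+1}=\sign(\e^{\tau\Delta}u^n)$. It is monotone, and therefore converges past singularities \cite{Evans,BG}, but it is only first-order accurate \cite{Ishii}. The second-order variants of Ruuth \cite{Ruuth} and of Zaitzeff, Esedo\=glu, and Garikipati \cite{ZEG} give up monotonicity. Esedo\=glu and Guo \cite{EG} found a monotone second-order scheme in the plane by designing a special positive kernel. We know of no earlier monotone scheme of this type that has order two for $d\ge3$, or order three in any dimension. The question answered in \cite{QZZ} thus has a counterpart for large steps: \textit{can an explicit scheme satisfy the maximum bound and comparison principles, and retain arbitrarily high order all the way to the sharp interface limit?}

We show that it can. For every $k\ge1$, $d\ge2$, and $0\le\eps\le\sqrt\tau$, we construct a scheme
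\begin{equation}\label{eq:intro}
 u^{n+1}=g\Big(\e^{\tau\Delta}u^n+\Psi\big((\tau^{|\alpha|/2}\partial^\alpha\e^{\tau\Delta/2}u^n)_{|\alpha|\le2k+1}\big)\Big).
\end{equation}
Here $g$ is nondecreasing, and $\Psi$ is a Lipschitz function of finitely many variables that depends on $\tau$ and $\eps$ only through $\eps/\sqrt\tau$. On a periodic grid, a step costs a fixed number of fast Fourier transforms. The main results are as follows.
\begin{itemize}
\item[(i)] The scheme and its fully discrete version are MBP and monotone for all data, with no upper bound on $\tau$ and no condition on the mesh (Theorem~\ref{thm:mp}).
\item[(ii)] While the limiting flow is smooth, the zero set of a well-prepared solution of \eqref{eq:AC} is computed with error $C\tau^k$, where $C$ is independent of $\eps$ (Theorem~\ref{thm:error}). The bound contains no modeling error $O(\eps^2)$. The iterates have a layer of width $\sqrt\tau$, from which the phase field itself can be recovered (Corollary~\ref{cor:field}).
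\item[(iii)] Past singularities, the scheme converges to the level set flow (Theorem~\ref{thm:weak}).
\end{itemize}
For $\eps=0$ and $g=\sign$, the scheme \eqref{eq:intro} is a monotone threshold dynamics of order $k$ for mean curvature flow.

The construction rests on two observations. First, the heat semigroup reproduces exactly the linearization of the interface motion about a plane. The defect of the uncorrected scheme is therefore at least quadratic in the curvature and its derivatives, so it has a small gradient near planar interfaces. Second, these geometric quantities can be measured with kernels that the heat kernel dominates pointwise. The positivity of the heat kernel then absorbs the whole correction, whatever its sign.

Several ingredients have precedents. Grzhibovskis and Heintz \cite{GH} thresholded a nonlinear function of two convolutions to approximate generalized curvature flows monotonically. Fahim, Touzi, and Warin \cite{FTW} obtained monotone schemes for fully nonlinear equations by letting a Gaussian kernel dominate derivative weights. The filtered schemes of Froese and Oberman \cite{FO} cut off a high-order correction, although they are only approximately monotone. Our treatment of $\eps>0$ uses the matched expansions and barriers of \cite{dMS,Chen}.

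Section~\ref{sec:prelim} collects the expansions that we need. Section~\ref{sec:scheme} defines the schemes and proves their monotonicity, and Section~\ref{sec:error} contains the error analysis. Section~\ref{sec:example} computes the leading term of the correction.

\section{Preliminaries}\label{sec:prelim}
The order $k\ge1$ is fixed, and we write
\[
 \delta=\sqrt\tau,\qquad \theta=\eps/\delta\in[0,1].
\]
We also fix an odd nondecreasing \emph{profile} $\chi:\R\to[-1,1]$ that is positive on $(0,\infty)$ and equals $1$ on $[1,\infty)$. Both $\chi=\sign$ and smooth profiles are allowed. The derivative $\chi'$ is a nonnegative measure of mass $2$.

A \emph{defining function} is a smooth function $r$ on $\R^d$, with bounded derivatives of every positive order, such that $|\nabla r|=1$ in a tube $\{|r|\le r_0\}$. In this tube, $r$ is the signed distance to $\Gamma=\{r=0\}$, and the nearest point on $\Gamma$ is $\pi(x)=x-r\nabla r$. For moving surfaces we require the same bounds on time derivatives. For a smooth compact or periodic boundary, we take $r$ to be a fixed smooth truncation of the signed distance. Constants may depend on $k,d,f,\chi,T,r_0$ and on finitely many derivative bounds, but never on $\tau$, $\eps$, or the mesh size.

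Mean curvature flow is the law $r_t=\Delta r$ on $\Gamma_t$. In the tube, $r_t$ is constant along normals and $D^2r\circ\pi=D^2r\,(I-rD^2r)^{-1}$; see \cite{AS}. Hence
\begin{equation}\label{eq:N}
 \Delta r\circ\pi=\Delta r+\cN,\qquad \cN\coloneqq r\tr\big[(D^2r)^2(I-rD^2r)^{-1}\big].
\end{equation}

Near $\bar x\in\Gamma$, with $\nu=\nabla r(\bar x)$, the surface is a graph $\{\bar x+Y:\ Y\cdot\nu=\varphi(Y)\}$, where $\partial_\nu\varphi\equiv0$. Let $\phi=\phi_2+\dots+\phi_{2k+1}$ be the Taylor polynomial of $\varphi$ at $0$, split into homogeneous parts. We give the coefficients of $\phi_{j+1}$ the \emph{weight} $j$, because they are multiplied by $\delta^j$ under the scaling $\phi^\delta(Y)=\phi(\delta Y)/\delta$.

Let $\cX$ be the manifold of triples $\xi=(z,\nu,\phi)$, where $z\in\R$, $|\nu|=1$, and $\phi$ is a polynomial with terms of degrees $2,\dots,2k+1$ and $\partial_\nu\phi\equiv0$. It is a vector bundle over $\R\times S^{d-1}$. To a point $x$ of the tube we attach the \emph{scaled jet}
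\[
 \xi_\delta(x)=\big(r(x)/\delta,\ \nu,\ \phi^\delta\big)\in\cX,
\]
with $\nu$ and $\phi$ taken at $\pi(x)$. Note that $|\phi^\delta|\le C\delta$. Below, polynomials in $\phi$ may have coefficients that depend smoothly on $(z,\nu)$.

\begin{lemma}\label{lem:jets}
Write $r(\bar x+Y)=Y\cdot\nu+\sum_{j=1}^{2k}R_j(Y)+O(|Y|^{2k+2})$, with $R_j$ homogeneous of degree $j+1$. Then the coefficients of $R_j+\phi_{j+1}$ are universal polynomials in $\phi$ of weight $j$, without linear terms.
\end{lemma}
\begin{proof}
The terms of degree $j$ in $|\nabla r|^2=1$ give
\[
 2\partial_\nu R_j=-\sum_{0<i<j}\nabla R_i\cdot\nabla R_{j-i}.
\]
Next take the terms of degree $j+1$ in $r(\bar x+Y+\varphi(Y)\n{}u)=0$, for $Y\perp\nu$. They express $R_j(Y)+\phi_{j+1}(Y)$ as a sum of products of a normal derivative of some $R_i$, $i<j$, with at least one factor from $\phi$. These two relations determine $R_j$, and the claim follows by induction.
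\end{proof}

Give $\partial^\alpha r$ the weight $|\alpha|-1$. Let $\cQ_j$ be the span of those products of derivatives $\partial^\alpha r$, $|\alpha|\ge1$, that have total weight $j$ and at least two factors of positive weight. By Lemma~\ref{lem:jets}, an element of $\cQ_j$ with $j\le2k+1$ is, on $\Gamma$, a polynomial in $\phi$ of weight $j$ without linear terms. For $P\in\cQ_j$ we write $\widehat P=P\circ\pi$.

We consider interface laws of the form
\begin{equation}\label{eq:law}
 r_t=\Delta r+\sum_{j=1}^{2k}\eps^jV_j+e\quad\text{on }\Gamma_t,\qquad V_j\in\cQ_{j+1},
\end{equation}
where the residual $e$ is extended constantly along normals. A family of moving defining functions, with bounds uniform in $\eps$, is an \emph{approximate solution} if $e$ and all its derivatives are $O(\eps^{2k})$. For $\eps=0$ this means mean curvature flow.

\begin{lemma}\label{lem:time}
Let $r$ be an approximate solution, and let $P\in\cQ_i$. On $\Gamma_t$ we have
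\begin{align}
 \partial^\alpha\partial_t^jr&=\partial^\alpha\Delta^jr+\sum_{l\ge0}\eps^lQ_l+O(\eps^{2k}),
 &&Q_l\in\cQ_{|\alpha|+2j-1+l},\label{eq:elim1}\\
 \partial^\alpha\partial_t^j\widehat P&=\sum_{l\ge0}\eps^lQ_l'+O(\eps^{2k}),
 &&Q_l'\in\cQ_{i+|\alpha|+2j+l}.\label{eq:elim2}
\end{align}
The sums are finite and do not depend on the solution. The coefficient of $\eps^l$ involves only $V_1,\dots,V_l$.
\end{lemma}
\begin{proof}
By \eqref{eq:N}, the law in the tube reads
\begin{equation}\label{eq:tube}
 r_t=\Delta r+\cN+\sum_{j=1}^{2k}\eps^j\widehat V_j+e .
\end{equation}
Give $\partial^\alpha\partial_t^jr$ the weight $|\alpha|+2j-1$, so that $\cN$ has weight $1$. Apply $\partial^\alpha\partial_t^j$ to $\cN$ or to $\widehat P$, use $\pi=x-r\nabla r$, and evaluate where $r=0$. By the chain rule, the result is a polynomial in derivatives of $r$, each of order at most $j$ in time. Its weight has increased by $|\alpha|+2j$. Every monomial still has two factors of positive weight, since differentiation does not lower the weight of a factor.

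Now \eqref{eq:elim1} follows by induction on $j$. The case $j=0$ is trivial. For $j\ge1$, apply $\partial^\alpha\partial_t^{j-1}$ to \eqref{eq:tube} and replace the remaining time derivatives using the inductive hypothesis. Each replacement turns a factor into a sum of monomials of positive weight, plus $O(\eps^{2k})$. The same replacement gives \eqref{eq:elim2}. The last assertion holds because $V_j$ always occurs together with $\eps^j$.
\end{proof}

We next show that the zero set of an Allen--Cahn solution obeys a law of the form \eqref{eq:law}. The expansion is the classical one of \cite{dMS}. We include the proof because we need the corrections to be local and free of linear terms.

Let $q$ be the increasing solution of $q''+f(q)=0$ with $q(\pm\infty)=\pm1$ and $q(0)=0$. Let $\cS$ be the space of smooth functions of $s\in\R$ that decay exponentially together with all their derivatives. Given $U_j\in\cS\otimes\cQ_j$, put
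\begin{equation}\label{eq:uA}
 U=q(s)+\sum_{j=2}^{2k+1}\eps^j\widehat U_j(s,x),\qquad
 u_A[r]=\omega(r)\,U(r/\eps,x)+(1-\omega(r))\sign r.
\end{equation}
Here $\omega$ is a smooth cut-off with values in $[0,1]$, equal to $1$ for $|r|\le r_0/2$ and to $0$ for $|r|\ge r_0$. We call a bounded solution $u^\eps$ of \eqref{eq:AC} \emph{well prepared} if
\[
 \|u^\eps(\cdot,0)-u_A[r(\cdot,0)]\|_{L^\infty}\le\eps^{2k+2},
\]
with the $U_j$ of the following lemma.

\begin{lemma}\label{lem:AC}
There are $V_j\in\cQ_{j+1}$ and $U_j\in\cS\otimes\cQ_j$, depending only on $f$ and $d$, with the following property. Let $r$ define a smooth compact or periodic mean curvature flow on $[0,T]$. For small $\eps$, the law \eqref{eq:law} has approximate solutions $r^\pm$ with initial value $r(\cdot,0)$ such that
\[
 r^\pm-r=O(\eps),\qquad r^+-r^-=O(\eps^{2k}),
\]
together with all derivatives. Every well-prepared solution satisfies, for $0\le t\le T$,
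\begin{equation}\label{eq:ACbarrier}
 u_A[r^-]-c\,\eps^{2k+1}\le u^\eps\le u_A[r^+]+c\,\eps^{2k+1}.
\end{equation}
In particular, $u^\eps$ has the sign of $r^+$ wherever $|r^+|\ge C\eps^{2k}$.
\end{lemma}
\begin{proof}
\textbf{Step 1: choice of $V_j$ and $U_j$.}
Write $\cE[u]=\eps^2(u_t-\Delta u)-f(u)$, and let $r$ denote for the moment any approximate solution. Since $U$ is constant along normals for fixed $s$, equation \eqref{eq:tube} gives, at $s=r/\eps$,
\[
 \cE[U(r/\eps,\cdot)]=-U_{ss}-f(U)+\eps\Big(\cN+\sum_j\eps^j\widehat V_j+e\Big)U_s+\eps^2(U_t-\Delta_xU).
\]
Set aside the term $\eps eU_s$. Put $x=\bar x+\eps s\nu$, expand in $\eps$ with $s$ fixed, and eliminate time derivatives by Lemma~\ref{lem:time}. The coefficients of $\eps^0$ and $\eps^1$ vanish. For $2\le j\le2k+1$, the coefficient of $\eps^j$ is
\[
 -\partial_s^2U_j-f'(q)U_j+q'V_{j-1}-S_j,
\]
where $S_j\in\cS\otimes\cQ_j$ involves only $U_i$ and $V_{i-1}$ with $i<j$. We make it vanish by setting
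\begin{equation}\label{eq:VU}
 V_{j-1}=\frac{\int_\R S_jq'}{\int_\R (q')^2},\qquad
 U_j(s)=-q'(s)\int_0^s\frac{1}{q'(\zeta)^2}\int_{-\infty}^\zeta(S_j-q'V_{j-1})\,q'\rd\zeta'\rd\zeta .
\end{equation}
The inner integral vanishes as $\zeta\to\pm\infty$, and $q'$ is comparable to a decaying exponential at each end. Hence $U_j\in\cS\otimes\cQ_j$, and clearly $U_j(0)=0$.

The Taylor remainders carry powers of $s$, which are absorbed by the exponential decay. The cut-off $\omega$ produces exponentially small errors. Therefore, uniformly in $x$ and $t$,
\begin{equation}\label{eq:residual}
 \cE[u_A[r]]=\eps\,\omega(r)\,e\,q'(r/\eps)+O(\eps^{2k+2}).
\end{equation}

\textbf{Step 2: the surfaces.}
Seek normal graphs over the given mean curvature flow, with height $\sum_{j=1}^{2k}\eps^jb_j$. Insert them into \eqref{eq:law} with $e=\pm\eps^{2k}$ and expand in $\eps$. The coefficient of $\eps^j$ gives a linear parabolic equation for $b_j$, whose operator is the linearized mean curvature flow and whose source is determined by $b_1,\dots,b_{j-1}$. Solve these equations successively with zero initial values. The resulting defining functions $r^\pm$ have residuals $\pm\eps^{2k}+O(\eps^{2k+1})$, with all derivatives. The two heights differ only in $b_{2k}$.

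\textbf{Step 3: comparison.}
Since $f'(\pm1)<0$ and $q'>0$, there is a small $c>0$ such that $\inf_\R(q'-cf'(q))>0$. By \eqref{eq:residual},
\[
 \cE\big[u_A[r^\pm]\pm c\,\eps^{2k+1}\big]=\pm\eps^{2k+1}\big(q'-cf'(q)\big)(r^\pm/\eps)+O(\eps^{2k+2}).
\]
For small $\eps$, these functions are thus a supersolution and a subsolution, and they enclose the initial datum. This proves \eqref{eq:ACbarrier}. Finally, $U_j(0)=0$ implies $u_A[r^\pm]\sign r^\pm\ge c'\min(1,|r^\pm|/\eps)$, which gives the last assertion.
\end{proof}

From now on the $V_j$ are those of Lemma~\ref{lem:AC}. The next two lemmas express the motion over one step, and the convolutions of a curved profile, in terms of the scaled jet.

\begin{lemma}\label{lem:T}
There is a function $\cT$ on $\cX$, polynomial in $(z,\theta,\phi)$, of the form
\begin{equation}\label{eq:Tlin}
 \cT(z,\nu,\phi)=z-\sum_{j=1}^k\frac{\Delta^j\phi(0)}{j!}+(\text{terms at least quadratic in }\phi),
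\end{equation}
with the following properties.
\begin{itemize}
\item[(a)] If $r$ is an approximate solution, $|r(x,t)|\le3\delta$, and $\xi_\delta(x)$ is taken at time $t$, then
\[
 r(x,t+\tau)/\delta=\cT(\xi_\delta(x))+O(\delta^{2k+1}).
\]
\item[(b)] If $r$ is a defining function, $|r(x)|\le3\delta$, $|\lambda|\le\delta$, and $\xi^\lambda_\delta(x)$ is the scaled jet of $r+\lambda$, then for small $\delta$
\[
 \cT(\xi_\delta^\lambda(x))=\cT(\xi_\delta(x))+\lambda/\delta+O(\delta|\lambda|).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Write $x=\bar x+\delta z\nu$. Since $r$ is linear along the normal, Taylor's formula gives
\[
 \frac{r(x,t+\tau)}\delta=z+\sum_{j\ge1,\ i+2j\le2k+1}\frac{z^i\,\delta^{i+2j-1}}{i!\,j!}\,\partial_\nu^i\partial_t^jr(\bar x,t)+O(\delta^{2k+1}).
\]
Insert \eqref{eq:elim1}. Its error contributes $O(\delta\eps^{2k})=O(\delta^{2k+1})$. Every other term is a multiple of $z^i\theta^l\delta^wP$, where $P$ has weight $w$. Discard the terms with $w>2k$, and express the others through $\phi^\delta$ by Lemma~\ref{lem:jets}. This defines $\cT$ and proves (a). The terms linear in $\phi$ come from $\partial_\nu^i\Delta^jr$, whose linear part is $-\partial_\nu^i\Delta^j\phi(0)$. This vanishes for $i\ge1$, which gives \eqref{eq:Tlin}.

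For (b), note that \eqref{eq:Tlin} implies
\[
 \cT(z,\nu,\phi^\delta)=z-\delta\Delta\phi(0)+\delta^2\widetilde\cT,
\]
with $\widetilde\cT$ polynomial in $(z,\theta,\phi,\delta)$. Replacing $r$ by $r+\lambda$ moves the foot point to $\bar x-\lambda\nu$. It leaves $\nu$ unchanged, adds $\lambda/\delta$ to $z$, and changes $\phi$ by $O(|\lambda|)$.
\end{proof}

\begin{lemma}\label{lem:conv}
For every Schwartz function $K$ there is a smooth function $\cI_K$ on $\cX$, polynomial in $\phi$, such that
\begin{equation}\label{eq:Ilin}
 \cI_K(z,\nu,\phi)=\int K(y)\chi(z+y\cdot\nu)\rd y-\int K(y)\phi(y)\chi'(z+y\cdot\nu)\rd y+O(|\phi|^2),
\end{equation}
and such that, for every defining function $r$, for $\delta\le r_0/3$ and $|r(x)|\le3\delta$,
\begin{equation}\label{eq:conv}
 \int K(y)\,\chi\Big(\frac{r(x+\delta y)}{\delta}\Big)\rd y=\cI_K(\xi_\delta(x))+O(\delta^{2k+1}).
\end{equation}
\end{lemma}
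\begin{proof}
Define $\cI_K$ as the part of weight at most $2k$ of
\begin{equation}\label{eq:Idef}
 \sum_{l=0}^{2k}\frac1{l!}\int K(Y-z\nu)\,\chi^{(l)}(Y\cdot\nu)\Big(\sum_{j=1}^{2k}R_j(Y)\Big)^l\rd Y,
\end{equation}
where the derivatives of $\chi$ are distributions. The coefficients are smooth in $(z,\nu)$, as one sees by rotating $\nu$ to a fixed axis. Lemma~\ref{lem:jets} and $\partial_\nu\phi\equiv0$ give \eqref{eq:Ilin}.

To prove \eqref{eq:conv}, fix $\bar x=\pi(x)$ and $z$, and regard $\delta$ as a variable. The function
\[
 \varrho(Y,\delta)=\frac{r(\bar x+\delta Y)}{\delta}=\int_0^1Y\cdot\nabla r(\bar x+s\delta Y)\rd s
\]
is smooth up to $\delta=0$, and all its derivatives grow at most polynomially in $Y$. The left side of \eqref{eq:conv} is $I(\delta)=\int K(Y-z\nu)\chi(\varrho)\rd Y$.

Suppose first that $\chi$ is smooth, with $\chi'$ supported in $[-2,2]$. Then the Taylor polynomial of degree $2k$ of $I$ at $0$ is $\cI_K(z,\nu,\phi^\delta)$. Since $|\nabla\varrho|=1$ on the support of $\chi'(\varrho)$, we have $\chi'(\varrho)=\nabla\varrho\cdot\nabla[\chi(\varrho)]$. For any family $L(Y,\delta)$ of Schwartz functions depending smoothly on $\delta$, it follows that
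\[
 \frac{\mathrm d}{\mathrm d\delta}\int L\,\chi(\varrho)\rd Y=\int\big(\partial_\delta L-\Div(L\,\partial_\delta\varrho\,\nabla\varrho)\big)\chi(\varrho)\rd Y .
\]
The new kernel is of the same type. Iterating, we bound $I^{(2k+1)}$ using only $|\chi|\le1$. This proves \eqref{eq:conv} with a constant independent of the smoothness of $\chi$. For general $\chi$, mollify and pass to the limit, noting that the level sets of $r$ in the tube have measure zero.
\end{proof}

\section{Monotone exponential integrators}\label{sec:scheme}
Let $G_t(y)=(4\pi t)^{-d/2}\e^{-|y|^2/(4t)}$, so that
\[
 \e^{\tau\Delta}u(x)=\int G_1(y)u(x+\delta y)\rd y.
\]
One heat step turns the planar profile $\chi(x_1/\delta)$ into $W(x_1/\delta)$, where
\[
 W(z)=\int G_1(y)\chi(z+y_1)\rd y .
\]
The function $W:\R\to(-1,1)$ is smooth, odd, and onto, with $W'>0$. We restore the profile by the nondecreasing function
\[
 g(v)=\chi(W^{-1}(v))\quad\text{for }|v|<1,\qquad g(v)=\sign v\quad\text{for }|v|\ge1 .
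\]
The uncorrected scheme is $u^{n+1}=g(\e^{\tau\Delta}u^n)$. For $\chi=\sign$ it is threshold dynamics.

To measure the geometry, we use the kernels $K_\alpha=(-1)^{|\alpha|}\partial^\alpha G_{1/2}$ with $|\alpha|\le2k+1$. Collect them in a vector $K$ with values in $\R^N$, where $N=\binom{2k+1+d}{d}$, and set
\[
 M[u](x)=\int K(y)u(x+\delta y)\rd y=\big(\delta^{|\alpha|}\partial^\alpha\e^{\tau\Delta/2}u(x)\big)_{|\alpha|\le2k+1}.
\]
The $K_\alpha$ span the products of $G_{1/2}$ with all polynomials of degree at most $2k+1$. Since $G_{1/2}$ is narrower than $G_1$, there is a constant $C_*$ such that
\begin{equation}\label{eq:dom}
 |K(y)|\le C_*G_1(y)\qquad\text{for all }y\in\R^d.
\end{equation}
Define two smooth maps on $\cX$:
\begin{equation}\label{eq:ME}
 \cM=(\cI_{K_\alpha})_{|\alpha|\le2k+1},\qquad E=W(\cT)-\cI_{G_1}.
\end{equation}
Up to $O(\delta^{2k+1})$, the vector $\cM$ is what we measure on a curved profile, and $E$ is the defect of the heat step. Let $\cX_0=\{(z,\nu,0):|z|\le3\}$ be the compact set of planar jets.

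\begin{lemma}\label{lem:flat}
The function $E$ and its differential vanish on $\cX_0$. The map $\cM$ is an embedding on a neighborhood of $\cX_0$.
\end{lemma}
\begin{proof}
We have $E(z,\nu,0)=W(z)-W(z)=0$. The Gaussian factorizes into a normal and a tangential part, and $\phi$ depends only on the tangential variables. Therefore
\[
 \int G_1(y)\phi(y)\chi'(z+y\cdot\nu)\rd y=W'(z)\,(\e^{\Delta}\phi)(0)=W'(z)\sum_{j=1}^k\frac{\Delta^j\phi(0)}{j!}.
\]
By \eqref{eq:Tlin} and \eqref{eq:Ilin}, the terms of $E$ that are linear in $\phi$ cancel. This proves the first claim.

Let $W_*(z)=\int G_{1/2}(y)\chi(z+y_1)\rd y$. On $\cX_0$, the components of $\cM$ with $|\alpha|\le1$ are $W_*(z)$ and $W_*'(z)\nu$. Since $W_*'>0$, the map $\cM$ is injective on $\cX_0$. By \eqref{eq:Ilin}, its differential at $(z,\nu,0)$ sends $(\dot z,\dot\nu,\dot\phi)$ to
\[
 \int K(y)\,p(y)\,\chi'(z+y\cdot\nu)\rd y,\qquad p(y)=\dot z+\dot\nu\cdot y-\dot\phi(y).
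\]
Suppose that this vector vanishes. As $pG_{1/2}$ lies in the span of the $K_\alpha$, we obtain $\int p^2G_{1/2}\,\chi'(z+y\cdot\nu)\rd y=0$. The polynomial $p$ depends only on the tangential variables, and $\chi'$ is a nonzero nonnegative measure. Hence $p=0$, and $(\dot z,\dot\nu,\dot\phi)=0$. A smooth map that is injective on a compact set, and an immersion at its points, embeds a neighborhood of that set.
\end{proof}

Let $\cF=\cM(\cX_0)$. Composing the inverse of this embedding with the retraction of a tubular neighborhood, we obtain a smooth map $\cR$ from a neighborhood of $\cF$ in $\R^N$ to $\cX$, such that $\cR\circ\cM$ is the identity near $\cX_0$. For a small $\eta>0$, define
\begin{equation}\label{eq:Psi}
 \Psi(\mu)=\min\Big\{1,\Big(2-\frac{\dist(\mu,\cF)}{\eta}\Big)_+\Big\}\,E(\cR(\mu)),
\end{equation}
with $\Psi(\mu)=0$ when $\dist(\mu,\cF)\ge2\eta$.

\begin{lemma}\label{lem:Psi}
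There are $\eta,\eta_0>0$, independent of $\theta\in[0,1]$, such that
\begin{gather}
 \Lip(\Psi)\le1/C_*,\qquad |\Psi|\le\tfrac12\big(W(2)-W(1)\big),\label{eq:small}\\
 \Psi(\cM(\xi))=E(\xi)\qquad\text{for }|z|\le3,\ |\phi|\le\eta_0.\label{eq:exact}
\end{gather}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:flat}, the smooth function $E\circ\cR$ and its gradient vanish on $\cF$. Within distance $2\eta$ of $\cF$, they are therefore bounded by $C\eta^2$ and $C\eta$, respectively, uniformly in $\theta$. The first factor in \eqref{eq:Psi} has Lipschitz constant $1/\eta$. Hence $\Lip(\Psi)\le C\eta$ and $|\Psi|\le C\eta^2$, and a small $\eta$ gives \eqref{eq:small}. Then choose $\eta_0$ so small that $\cR(\cM(\xi))=\xi$ and $\dist(\cM(\xi),\cF)\le\eta$ for all $\xi$ in \eqref{eq:exact}.
\end{proof}

The \emph{monotone exponential integrator of order $k$} is
\begin{equation}\label{eq:scheme}
 u^{n+1}=g(\cA[u^n]),\qquad \cA[u]=\e^{\tau\Delta}u+\Psi(M[u]).
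\end{equation}
Its fully discrete version acts on functions on $h\Z^d$. With $\gamma=h/\delta$, it replaces $\cA$ by
\begin{equation}\label{eq:discrete}
 \cA_h[u](x)=\gamma^d\sum_{y\in\gamma\Z^d}G_1(y)u(x+\delta y)+\Psi\Big(\gamma^d\sum_{y\in\gamma\Z^d}K(y)u(x+\delta y)\Big).
\end{equation}
For periodic grid functions, these sums are $N+1$ cyclic convolutions.

\begin{theorem}[discrete maximum and comparison principles]\label{thm:mp}
Let $k\ge1$, $\tau>0$, and $0\le\eps\le\sqrt\tau$. Let $\{u^n\}$ and $\{v^n\}$ be solutions of \eqref{eq:scheme} with bounded measurable initial data. Then $|u^n|\le1$ for all $n\ge1$, and
\[
 u^0\le v^0\quad\Longrightarrow\quad u^n\le v^n\quad\text{for all }n .
\]
The same holds for the fully discrete scheme, for every $h>0$.
\end{theorem}
\begin{proof}
The bound holds because $|g|\le1$. Suppose that $w=v-u\ge0$. By \eqref{eq:dom} and \eqref{eq:small},
\[
 |\Psi(M[v])-\Psi(M[u])|(x)\le\frac1{C_*}\int|K(y)|\,w(x+\delta y)\rd y\le\e^{\tau\Delta}w(x).
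\]
Hence $\cA[u]\le\cA[v]$, and the claim follows since $g$ is nondecreasing. The inequality \eqref{eq:dom} is pointwise, so the argument applies equally to the sums in \eqref{eq:discrete}.
\end{proof}

\begin{remark}
Unlike the weights in \cite{QZZ}, the individual kernels $K_\alpha$ change sign. Only their combination with the heat kernel is monotone. The cut-off in \eqref{eq:Psi} acts on the correction and is inactive near a smooth interface once $\tau$ is small. As a consequence of Theorem~\ref{thm:mp}, $u^1\ge u^0$ implies $u^{n+1}\ge u^n$ for all $n$. This is the pointwise monotonicity in time examined in \cite{LW}.
\end{remark}

\begin{remark}
The function $\Psi$ is determined once, independently of the solution. Its ingredients are the recursion \eqref{eq:VU}, the Gaussian integrals \eqref{eq:Idef}, and a finite-dimensional local inverse. The inverse need not be exact. Any smooth $\cR$ with $\cR(\cM(\xi))=\xi+O(|\phi|^{2k+1})$ gives \eqref{eq:small}, and gives \eqref{eq:exact} up to $O(|\phi|^{2k+1})$, which is all that the next section uses.
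\end{remark}

\section{Error analysis}\label{sec:error}
Monotonicity reduces the error analysis to one step of the scheme applied to smooth barriers. We write $t_n=n\tau$.

\begin{theorem}\label{thm:error}
Assume \eqref{eq:F}, and let $r$ define a smooth compact or periodic mean curvature flow on $[0,T]$. Put $r^\eps=r^+$ for $\eps>0$, with $r^+$ from Lemma~\ref{lem:AC}, and $r^\eps=r$ for $\eps=0$. Let $\{u^n\}$ solve \eqref{eq:scheme} with $u^0=\chi(r(\cdot,0)/\delta)$. There are $\tau_0,C>0$ such that, for $\tau\le\tau_0$, $0\le\eps\le\sqrt\tau$, and $t_n\le T$,
\begin{equation}\label{eq:main}
 \chi\Big(\frac{r^\eps(\cdot,t_n)-C\tau^k}{\sqrt\tau}\Big)\le u^n\le\chi\Big(\frac{r^\eps(\cdot,t_n)+C\tau^k}{\sqrt\tau}\Big).
\end{equation}
Consequently, for every well-prepared solution $u^\eps$ of \eqref{eq:AC}, the Hausdorff distance between the interfaces satisfies
\begin{equation}\label{eq:haus}
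 d_H\big(\partial\{u^n>0\},\ \{u^\eps(\cdot,t_n)=0\}\big)\le C\tau^k .
\end{equation}
For $\eps=0$, the same estimate holds with $\Gamma_{t_n}$ in place of the zero set of $u^\eps$.

If $\chi$ is smooth and $h\le\tau^{1/2+\sigma}$ for a fixed $\sigma>0$, then the fully discrete scheme satisfies \eqref{eq:main} at all grid points, with $\tau_0$ and $C$ depending also on $\sigma$.
\end{theorem}
\begin{proof}
In Steps 1 and 2, $\rho$ is any defining function with fixed bounds, $v=\chi(\rho/\delta)$, and $\delta$ is small.

\textbf{Step 1: one step inside the layer.}
Let $|\rho(x)|\le3\delta$, and let $\xi$ be the scaled jet of $\rho$ at $x$. Lemma~\ref{lem:conv} gives
\begin{equation}\label{eq:two}
 \e^{\tau\Delta}v(x)=\cI_{G_1}(\xi)+O(\delta^{2k+1}),\qquad M[v](x)=\cM(\xi)+O(\delta^{2k+1}).
\end{equation}
Since $|\phi^\delta|\le C\delta\le\eta_0$, Lemma~\ref{lem:Psi} and the definition \eqref{eq:ME} of $E$ yield
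\begin{equation}\label{eq:cons}
 \cA[v](x)=W(\cT(\xi))+O(\delta^{2k+1}).
\end{equation}
Here $\cT(\xi)$ stays in a bounded interval, on which $W'$ is bounded below. Thus
\begin{equation}\label{eq:inside}
 \chi\big(\cT(\xi)-C\delta^{2k+1}\big)\le g(\cA[v](x))\le\chi\big(\cT(\xi)+C\delta^{2k+1}\big).
\end{equation}

\textbf{Step 2: one step outside the layer.}
Let $\rho(x)\ge2\delta$. If $x$ is in the tube, then
\[
 \rho(x+\delta y)/\delta\ge2+\nabla\rho(x)\cdot y-C\delta|y|^2,\qquad|\nabla\rho(x)|=1 .
\]
Otherwise $\rho(x+\delta y)/\delta\ge r_0/\delta-C|y|$. In both cases, dominated convergence gives $\e^{\tau\Delta}v(x)\ge W(2)-o(1)$, uniformly as $\delta\to0$. By the second bound in \eqref{eq:small}, $\cA[v](x)\ge W(1)$. The negative side is treated in the same way. Hence
\begin{equation}\label{eq:outside}
 g(\cA[v](x))=\pm1\qquad\text{if }\pm\rho(x)\ge2\delta .
\end{equation}

\textbf{Step 3: propagation of a barrier.}
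Write $r_n=r^\eps(\cdot,t_n)$. We claim that there is a constant $C_1$ such that, for $0\le\lambda\le\delta$,
\begin{equation}\label{eq:barrier}
 g\Big(\cA\Big[\chi\Big(\frac{r_n+\lambda}\delta\Big)\Big]\Big)\le\chi\Big(\frac{r_{n+1}+\lambda'}{\delta}\Big),
 \qquad\lambda'=(1+C_1\tau)\lambda+C_1\tau^{k+1}.
\end{equation}
Apply the preceding steps to $\rho=r_n+\lambda$. If $\rho(x)\le-2\delta$, the left side of \eqref{eq:barrier} is $-1$ by \eqref{eq:outside}. If $\rho(x)\ge2\delta$, the right side is $1$, because $|r_{n+1}-r_n|\le C\tau\le\delta$. In the remaining case $|r_n(x)|\le3\delta$, and the two parts of Lemma~\ref{lem:T} give
\[
 \cT(\xi_\delta^\lambda(x))=\frac{r_{n+1}(x)+\lambda}{\delta}+O(\delta\lambda+\delta^{2k+1}).
\]
Together with \eqref{eq:inside} and $\delta^2=\tau$, this proves \eqref{eq:barrier}. The same argument gives the reverse inequality with $-\lambda$ and $-\lambda'$.

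\textbf{Step 4: global error estimate.}
The numbers
\[
 \lambda_n=\big((1+C_1\tau)^n-1\big)\tau^k
\]
satisfy $\lambda_0=0$ and the recursion in \eqref{eq:barrier}. For small $\tau_0$ we have $\lambda_n\le\e^{C_1T}\tau^k\le\delta$. Theorem~\ref{thm:mp} and Step 3 now show by induction that
\[
 \chi\big((r_n-\lambda_n)/\delta\big)\le u^n\le\chi\big((r_n+\lambda_n)/\delta\big).
\]
This is \eqref{eq:main}. By Lemma~\ref{lem:AC} and $\eps^{2k}\le\tau^k$, both $u^n$ and $u^\eps(\cdot,t_n)$ have the sign of $r_n$ outside the tube $\{|r_n|\le C\tau^k\}$. The two sets in \eqref{eq:haus} therefore lie in this tube and meet each of its normal segments. This proves \eqref{eq:haus}.

\textbf{Step 5: the fully discrete scheme.}
If $\chi$ is smooth, all $y$-derivatives of $v(x+\delta y)$ are bounded uniformly in $x$ and $\delta$. By Poisson summation, the sums in \eqref{eq:discrete} differ from the corresponding integrals by at most $C_l\gamma^l$, for every $l$. Since $\gamma\le\delta^{2\sigma}$, a choice of $l\ge(2k+1)/(2\sigma)$ makes this difference $O(\delta^{2k+1})$. Thus \eqref{eq:inside} and \eqref{eq:outside} hold for $\cA_h$, and Steps 3 and 4 apply unchanged.
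\end{proof}

\begin{remark}
Take $\tau=h$, and let $\chi$ be smooth and strictly increasing on $[-1,1]$. Then \eqref{eq:main} shows that $\delta\chi^{-1}(u^n(x))=r^\eps(x,t_n)+O(h^k)$ at every grid point with $|r^\eps(x,t_n)|\le\delta/2$. The monotone scheme thus has order $k$ in both space and time.
\end{remark}

The same measurements recover the phase field for $\eps>0$. Let $M_0[u]=\e^{\tau\Delta/2}u$. At points where $|M_0[u^n]|\le W_*(2)$, put $(\tilde z,\tilde\nu,\tilde\phi)=\cR(M[u^n])$ and
\[
 \tilde u^n=q(\tilde z/\theta)+\sum_{j=2}^{2k+1}\theta^jU_j(\tilde z/\theta;\tilde\nu,\tilde\phi),
\]
where $U_j$ is written as a polynomial in $\phi$. At all other points put $\tilde u^n=\sign M_0[u^n]$. This output is not fed back into the scheme.

\begin{corollary}\label{cor:field}
For the scheme \eqref{eq:scheme}, in the setting of Theorem~\ref{thm:error} with $\eps>0$, and for every ball $B$,
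\[
 \|\tilde u^n-u^\eps(\cdot,t_n)\|_{L^1(B)}\le C_B\big(\tau^k+\eps\,\e^{-c\sqrt\tau/\eps}\big).
\]
The right side is $O(\tau^k)$ whenever $\eps\le c_k\sqrt\tau/|\log\tau|$, for a suitable $c_k>0$.
\end{corollary}
\begin{proof}
Each slab $\{|r_n-a\delta|\le C\tau^k\}$ with $|a|\le1$ has measure $O(\tau^k/\delta)$ with respect to the heat kernel at time $\tau$, wherever that kernel is centered. Integrate over $a$ against $\chi'$, and use \eqref{eq:main} and \eqref{eq:dom}. This gives
\[
 |M[u^n]-M[\chi(r_n/\delta)]|\le C\tau^k/\delta\le C\delta .
\]
By \eqref{eq:two} and the argument of Step 2, the set $\Sigma=\{|M_0[u^n]|\le W_*(2)\}$ lies between $\{|r_n|\le\delta\}$ and $\{|r_n|\le3\delta\}$. Outside $\Sigma$ we have $\tilde u^n=\sign r_n$. On $\Sigma$ we have $\cR(M[u^n])=\xi_\delta+O(\tau^k/\delta)$.

By homogeneity, $\eps^jU_j(s;\nu,\phi)=\theta^jU_j(s;\nu,\phi^\delta)$. Therefore, on $\Sigma$,
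\[
 |\tilde u^n-u_A[r_n]|\le C\int_{|s-r_n/\eps|\le C\tau^k/\eps}\e^{-c|s|}\rd s+C\tau^k/\delta .
\]
In normal coordinates, the integral of the right side over $\Sigma\cap B$ is $O(\tau^k)$. Outside $\Sigma$, the difference is at most $C\e^{-c|r_n|/\eps}$, which contributes $O(\eps\e^{-c\delta/\eps})$. Finally, \eqref{eq:ACbarrier} and $r^+-r^-=O(\eps^{2k})$ give $\|u^\eps(\cdot,t_n)-u_A[r_n]\|_{L^1(B)}\le C\eps^{2k}$.
\end{proof}

We now drop all smoothness assumptions on the flow. Let $\psi_0$ be Lipschitz and equal to a negative constant outside a compact set. Let $\psi$ be the viscosity solution \cite{ES} of
\[
 \psi_t=|\nabla\psi|\Div\big(\nabla\psi/|\nabla\psi|\big),\qquad\psi(\cdot,0)=\psi_0 .
\]
A closed set $Z\subset\R^d\times[0,\infty)$ is a \emph{weak set flow} if every smooth compact mean curvature flow that is disjoint from $Z$ at its initial time remains disjoint from $Z$. We use two known facts \cite{Ilmanen,HW}. First, the sets $\{\psi\ge a\}$ and $\{\psi\le a\}$ are weak set flows. Second, if two weak set flows are disjoint at $t=0$, and one of them is compact at that time, then they remain disjoint.

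\begin{theorem}[convergence past singularities]\label{thm:weak}
Let $\{u^n\}$ solve \eqref{eq:scheme} with $u^0=\chi(\psi_0/\delta)$. For every compact set $Q\subset\{\psi\ne0\}$ there is $\tau_Q>0$ such that
\[
 u^n(x)=\sign\psi(x,t_n)\qquad\text{for }(x,t_n)\in Q,\quad\tau\le\tau_Q,\quad0\le\eps\le\sqrt\tau .
\]
The same holds for the fully discrete scheme under the conditions of Theorem~\ref{thm:error}.
\end{theorem}
\begin{proof}
Let $Z$ be the set of all limits, as $\tau\to0$ with $\eps\le\sqrt\tau$, of points $(x,t_n)$ at which $u^n(x)<1$. This set is closed. Denote its time slices by $Z(t)$.

Let $D_t$, $t\ge t_*$, be bounded open sets whose boundaries flow smoothly by mean curvature, with a defining function $r$ that is positive inside. Put $m=\lceil t_*/\tau\rceil$. Suppose that, for all small $\tau$, $u^m=1$ on a fixed neighborhood of $\overline{D_{t_*}}$. Then $u^m\ge\chi(r(\cdot,t_*)/\delta)$. By Theorems~\ref{thm:mp} and~\ref{thm:error}, and since $r^\eps\to r$, we obtain $D_t\cap Z(t)=\emptyset$ for $t>t_*$, as long as the flow stays smooth. If $t_*=0$, this also holds at $t=0$.

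Applying this to small balls gives $Z(0)\subset\{\psi_0\le0\}$. Next, let $\Sigma_t$, $t_*\le t\le t^*$, be a smooth compact flow with $\Sigma_{t_*}\cap Z(t_*)=\emptyset$. Take for $D_{t_*}$ a thin tubular neighborhood of $\Sigma_{t_*}$ whose closure misses $Z(t_*)$. The supposition above holds by the definition of $Z$. If the tube is thin enough, its boundary flows smoothly beyond time $t^*$, and $\Sigma_t\subset D_t$ by avoidance. Hence $\Sigma_t$ misses $Z(t)$, and $Z$ is a weak set flow.

For each $a>0$, the weak set flow $\{\psi\ge a\}$ is initially compact and disjoint from $Z$. It therefore never meets $Z$. By compactness, $u^n=1$ on $Q\cap\{\psi>0\}$ for all small $\tau$.

For the other sign, repeat the argument with the limits of points where $u^n>-1$, using defining functions that are negative inside $D_t$. This gives a weak set flow that starts in the compact set $\{\psi_0\ge0\}$, and so never meets $\{\psi\le-a\}$.
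\end{proof}

\section{A second-order example}\label{sec:example}
To show what the correction does, we compute its leading term for $k=2$ and $\chi=\sign$. Take first $\eps=0$. The expansion of the heat step below is known; compare \cite{Ruuth,ZEG}.

Near the origin, let the positive phase be $\{x_d>\varphi(x')\}$, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Put $A=D^2\varphi(0)$. The graph moves by
\[
 \varphi_t=\Delta\varphi-\frac{\nabla\varphi\cdot D^2\varphi\,\nabla\varphi}{1+|\nabla\varphi|^2}.
\]
After one step it therefore crosses the $x_d$-axis at the point $x_*=(0,s_*)$, where
\[
 s_*=\tau\Delta\varphi(0)+\frac{\tau^2}2\Delta^2\varphi(0)-\tau^2\tr A^3+O(\tau^3).
\]
Let $X$ be a centered Gaussian vector in $\R^{d-1}$ with covariance $2\tau I$, and let $v=\sign r$. Integrating first in $x_d$ and expanding the error function, we find
\[
 \e^{\tau\Delta}v(x_*)=\frac1{\sqrt{\pi\tau}}\,\mathbb E\Big[(s_*-\varphi(X))-\frac{(s_*-\varphi(X))^3}{12\tau}\Big]+O(\tau^{5/2}).
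\]
The two moments are
\[
 \mathbb E(s_*-\varphi(X))=-\tau^2\tr A^3+O(\tau^3),\qquad
 \mathbb E(s_*-\varphi(X))^3=-8\tau^3\tr A^3+O(\tau^4).
\]
On the other hand, $\cA[v](x_*)=O(\delta^5)$ by \eqref{eq:cons} and Lemma~\ref{lem:T}. Hence
\begin{equation}\label{eq:lead}
 \Psi(M[v](x_*))=\frac1{3\sqrt\pi}\tr(\delta A)^3+O(\delta^5).
\end{equation}
The term $\tr A^3$ is what limits ordinary threshold dynamics to first order. In the plane it is the cube of the curvature. For $d\ge3$ it is not a function of the mean curvature, and the Hessian entries of $M$ supply the missing information. Since \eqref{eq:lead} is cubic in $\delta A$, its derivative with respect to $\delta A$ is $O(\tau)$. This is why the heat kernel can absorb it.

For $\eps>0$ and odd $f$, the recursion \eqref{eq:VU} gives
\[
 V_1=0,\qquad V_2=c_q\tr(D^2r)^3,\qquad c_q=\frac{\int_\R s^2q'(s)^2\rd s}{\int_\R q'(s)^2\rd s}.
\]
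Since $\tr(D^2r)^3=-\tr A^3$ at the origin, this adds $c_q\tau\eps^2\tr A^3$ to $s_*$ at leading order. The correction becomes
\[
 \Psi(M[v](x_*))=\frac1{\sqrt\pi}\Big(\frac13-c_q\theta^2\Big)\tr(\delta A)^3+O(\delta^4).
\]
At this order, the finite interfacial width changes a single coefficient of the scheme.

\section{Concluding remarks}
We have shown that the maximum bound and comparison principles are compatible with arbitrarily high order for time steps beyond the reaction time of the Allen--Cahn equation, including the sharp interface limit. The schemes are explicit, use a fixed number of convolutions per step, and apply in every dimension. They complement the integrators of \cite{QZZ}, which are designed for steps below the reaction time.

The order $k$ is proved while the limiting flow is smooth and, for $\eps>0$, for well-prepared data. Past singularities we prove convergence without a rate. The thresholds $\eta$ and $\tau_0$ have not been optimized and may be small for large $k$. No numerical experiments are reported, so the practical efficiency of the schemes remains to be assessed. It is also open whether the correction can be chosen so that a discrete interfacial energy decreases at every step.

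\end{document}
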